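\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{notation}{Notation}
\newtheorem{assumptions}{Assumptions}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Convergence of the linear domain decomposition method for
partially saturated flow with arbitrary time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear domain decomposition (LDD) scheme for the Richards equation
combines an $L$-type linearisation with Robin conditions at the interface
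between two soils. Its convergence has been proved for small time steps
$\tau$, assuming a solution with bounded pressure gradient. We remove both
conditions. For every $\tau$, every Robin parameter and all starting
values, the scheme converges once the stabilisation parameter $L$ exceeds a
threshold, which is of order $\tau$ for large $\tau$. If the Robin term is
the $H^{1/2}_{00}$ scalar product, the convergence is geometric in $H^1$.
For the classical Robin term, the iterates converge in $H^1$ when the
initial interface error is square integrable, and their arithmetic means
converge in all cases. Taking $L=\sqrt i$ in the $i$-th iteration makes
knowledge of the threshold unnecessary. Finally, we give a smooth example in
which the scheme fails when $L/\tau$ is small, so the order of the threshold
is optimal.
\end{abstract}

\section{Introduction}

The infiltration of water into soil is usually described by the Richards
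equation. After scaling, it reads
\begin{equation}\label{richards}
 \partial_t S(p)-\nabla\cdot\bigl[k(S(p))\nabla(p+z)\bigr]=0 ,
\end{equation}
where $p$ is the pressure, $S$ the saturation, $k$ the permeability and $z$
the gravitational potential. In a layered soil, $S$ and $k$ change abruptly
from one layer to the next. Implicit time stepping allows large steps $\tau$,
but each step requires the solution of a quasilinear elliptic problem whose
operator is in general not monotone.

A robust solver for such problems is the $L$-scheme
\cite{Slodicka,PopRaduKnabner}, a Picard iteration stabilised by $L$ times
the increment. It needs no restriction on $\tau$ if the diffusion coefficient
stays fixed during the iteration; see \cite[Remark 3.1]{ListRadu} and
\cite{Benfanich}. For the fully implicit equation, List and Radu
\cite{ListRadu} proved convergence for small $\tau$ and bounded pressure
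gradients.

Layers are naturally decoupled by the Robin method of Lions \cite{Lions}.
For nonlinear subproblems, its convergence is known for a class of
one-dimensional transmission problems \cite{Berninger}, and for monotone
equations whose solution has a continuous flux \cite{EngstromHansen}. For
linear problems, nonlocal Robin operators can give geometric convergence
\cite{Collino}.

Seus, Mitra, Pop, Radu and Rohde \cite{LDD} merged linearisation and
decomposition into one iteration, the LDD scheme. Their main theorem assumes
that the time-discrete problem has a solution with
$\|\nabla(p^n+z)\|_{L^\infty}\le M$. It gives convergence, without a rate,
provided that on each subdomain $\Omega_l$
\begin{equation}\label{old}
 \tau<\frac{2m}{L_{k_l}^2M^2}\Bigl(\frac1{L_{S_l}}-\frac1{2L_l}\Bigr).
\end{equation}
Here $m$ is a lower bound for the permeability and $L_{k_l},L_{S_l}$ are
Lipschitz constants. The right-hand side stays bounded as the stabilisation
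parameters $L_l$ tend to infinity. Moreover, $M$ may be infinite on a
Lipschitz domain. The extensions to two-phase flow
\cite{SeusTwoPhase,Lunowa,SeusHybrid} also restrict the time step, and the
recent mixed version \cite{Synnevag} assumes a bounded Darcy flux.

Here we prove convergence for every $\tau$, without a gradient bound and
without assuming that a solution exists. It suffices to take
$L\ge\kappa\tau$, where $\kappa$ is uniform for $\tau$ bounded away from
zero. We also show that $L$ must in general grow linearly with $\tau$. To our
knowledge, the convergence result is new even for the $L$-scheme without
domain decomposition.

The proof combines several known ideas. The interface energy identity is that
of \cite{Lions,LDD}. The reading of the $L$-term as a pseudo-time derivative
appears in \cite[Remark 2]{Stokke}; compare \cite{KelleyKeyes}. Our test
functions go back to the uniqueness argument of Artola \cite{Artola} and to
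logarithmic estimates for noncoercive equations \cite{Boccardo}. We pass to
the limit as in the div--curl argument of Murat and Tartar
\cite{MuratTartar}. The main new step is Lemma~\ref{window}, which transfers
the $L^1$ decay of the pseudo-time flow to the Robin iteration.

Section~\ref{sec:form} describes the model and the scheme.
Section~\ref{sec:analysis} contains the convergence analysis, and
Section~\ref{sec:example} the example of divergence.

\section{Problem formulation and iterative scheme}\label{sec:form}

\subsection{Problem formulation}

Let $\Omega=\Omega_1\cup\Gamma\cup\Omega_2\subset\R^d$, $d\le3$, be a bounded
Lipschitz domain, split by a Lipschitz interface $\Gamma$ into two disjoint
Lipschitz domains with outer normals $n_l$. Let $z$ be affine. On $\Omega_l$
the constitutive functions are $S_l$ and $k_l$, and we put
$a_l:=k_l\circ S_l$. With $F_l^n:=-a_l(p_l^n)\nabla(p_l^n+z)$, one backward
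Euler step for \eqref{richards} is
\begin{align*}
 S_l(p_l^n)-S_l(p_l^{n-1})+\tau\nabla\cdot F_l^n&=0&&\text{in }\Omega_l,\\
 p_1^n=p_2^n,\qquad F_1^n\cdot n_1+F_2^n\cdot n_2&=0&&\text{on }\Gamma,
\end{align*}
with $p_l^n=0$ on $\partial\Omega_l\setminus\Gamma$.

\subsection{The LDD iterative scheme}

Fix $\lambda>0$ and put
$F_l^{n,i}:=-a_l(p_l^{n,i-1})\nabla(p_l^{n,i}+z)$. The iteration of
\cite{LDD} is
\begin{align*}
 L_l(p_l^{n,i}-p_l^{n,i-1})+\tau\nabla\cdot F_l^{n,i}
   &=S_l(p_l^{n-1})-S_l(p_l^{n,i-1})&&\text{in }\Omega_l,\\
 F_l^{n,i}\cdot n_l=g_l^i+\lambda Rp_l^{n,i},\qquad
 g_l^i&:=-2\lambda Rp_{3-l}^{n,i-1}-g_{3-l}^{i-1}&&\text{on }\Gamma,
\end{align*}
where the operator $R$ is specified below. We write $L_l=\mu_lL$ with fixed
weights $\mu_1,\mu_2\ge1$, and we also allow $L=L^{(i)}$ to depend on $i$.

\begin{notation}
Let $\V_l$ consist of the functions in $H^1(\Omega_l)$ that vanish on
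$\partial\Omega_l\setminus\Gamma$. Put $\W:=\V_1\times\V_2$ and
$X:=H^{1/2}_{00}(\Gamma)$. As usual for such partitions, we take it as part of
the setting that the trace maps each $\V_l$ continuously onto $X$, that $X$ is
dense in $L^2(\Gamma)$, and that the pairs in $\W$ with equal traces form
$\V:=H^1_0(\Omega)$.

Symbols without the index $l$ denote pairs, or functions defined piecewise on
$\Omega$. Gradients are taken on each subdomain. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm,
$\|v\|_\W^2:=\|v\|^2+\|\nabla v\|^2$ and
$\|v\|_\mu^2:=\langle\mu v,v\rangle$. The bracket
$\langle\cdot,\cdot\rangle_\Gamma$ is the duality of $X'$ and $X$. Brackets
and squared norms of pairs are summed over $l$.
\end{notation}

\begin{remark}[two Robin terms]
Let $H$ be either $L^2(\Gamma)$ or $X$, and let $R:H\to H'$ be the Riesz map.
In both cases $H'$ is dense in $X'$. The \emph{local} choice $H=L^2(\Gamma)$
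is the classical Robin condition, used in the computations of \cite{LDD}. The
\emph{nonlocal} choice $H=X$ corresponds to the norm used in the proof in
\cite{LDD}, and is made explicit in \cite{SeusHybrid}. We treat both.
\end{remark}

\begin{assumptions}\label{ass}
For $l=1,2$:
\begin{itemize}
\item[a)] $a_l:\R\to[m,1]$ is Lipschitz continuous with constant $L_a$, and
$m>0$;
\item[b)] $S_l:\R\to\R$ is nondecreasing and Lipschitz continuous with
constant $L_S$.
\end{itemize}
\end{assumptions}

These follow from the assumptions in \cite{LDD}. We do not need $k_l$ to be
monotone, or Lipschitz as a function of the saturation. A short version of
our main result is the following.

\begin{theorem}\label{short}
Let Assumptions~\ref{ass} hold and let $\tau,\lambda>0$ be arbitrary. The
time-discrete problem has exactly one solution $p^n$. There is an $L_*$ such
that the following holds for every $L\ge L_*$ and all starting values.
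\begin{itemize}
\item[a)] With the nonlocal Robin term, $p^{n,i}\to p^n$ geometrically
in $\W$.
\item[b)] With the local Robin term, the arithmetic means of the $p^{n,i}$
converge to $p^n$ in $\W$. The iterates themselves converge if the initial
error of the interface data lies in $L^2(\Gamma)$.
\end{itemize}
For large $\tau$ one can take $L_*=\kappa\tau$, and this order is optimal.
\end{theorem}

The precise statements are Theorems~\ref{main} and~\ref{diverge}.

\section{Analysis of the scheme}\label{sec:analysis}

We work with the following weak formulations, where $p^{n-1}\in L^2(\Omega)$
is given.

\begin{problem}[semi-discrete problem]\label{P1}
Find $p^n\in\V$ such that for all $\varphi\in\V$
\begin{equation}\label{weak}
 \langle S(p^n)-S(p^{n-1}),\varphi\rangle
 +\tau\langle a(p^n)\nabla(p^n+z),\nabla\varphi\rangle=0 .
\end{equation}
\end{problem}

\begin{problem}[LDD scheme]\label{P2}
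Let $p^{n,0}\in\W$ and $g^0\in X'\times X'$. For $i\ge1$ put
$g_l^i:=-2\lambda Rp_{3-l}^{n,i-1}-g_{3-l}^{i-1}$ and find $p^{n,i}\in\W$
such that for all $\varphi\in\W$
\begin{multline}\label{scheme}
 L^{(i)}\langle\mu(p^{n,i}-p^{n,i-1}),\varphi\rangle
 +\tau\langle a(p^{n,i-1})\nabla(p^{n,i}+z),\nabla\varphi\rangle\\
 +\tau\langle\lambda Rp^{n,i}+g^i,\varphi\rangle_\Gamma
 =\langle S(p^{n-1})-S(p^{n,i-1}),\varphi\rangle .
\end{multline}
\end{problem}

Equation \eqref{scheme} consists of two independent linear problems. For
$L^{(i)}>0$ they are uniquely solvable by the Lax--Milgram lemma.

\subsection{The limit of the scheme}

Fix $\tau_0>0$ and $Q>0$, and assume from now on that
\begin{equation}\label{data}
 \tau\ge\tau_0,\qquad\|S(p^{n-1})-S(0)\|\le Q .
\end{equation}
By the \emph{data} we mean $\Omega_1,\Omega_2,H,|\nabla z|,m,L_a,L_S,\lambda,
\mu,\tau_0$ and $Q$. Unless stated otherwise, constants in this section depend
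only on the data. The first lemma replaces the bound on the gradient.

\begin{lemma}\label{form}
Problem~\ref{P1} has a solution. There is a function $K$, depending only on
the data, such that for every solution $b:=L_a|\nabla(p^n+z)|$ satisfies
\begin{equation}\label{fb}
 \|bv\|^2\le\eps\|\nabla v\|^2+K(\eps)\|v\|^2
 \quad\text{for all }\eps>0,\ v\in H^1(\Omega_1)\times H^1(\Omega_2).
\end{equation}
\end{lemma}

\begin{proof}
For $w\in L^2(\Omega)$ replace $a(p^n)$ by $a(w)$ in \eqref{weak}. The
resulting problem is strongly monotone and Lipschitz continuous, so it has a
unique solution $\mathcal Pw$. Testing with $\mathcal Pw$ gives
$\|\mathcal Pw\|_\W\le C$. Furthermore,
\[
 m\|\nabla(\mathcal P\tilde w-\mathcal Pw)\|
 \le\|(a(\tilde w)-a(w))\nabla(\mathcal Pw+z)\| ,
\]
so $\mathcal P$ is continuous on $L^2(\Omega)$ by dominated convergence.
Schauder's theorem provides a fixed point.

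Let $p$ be any solution. Put $A:=a(p)$, $G:=\nabla(p+z)$ and
$f:=(S(p^{n-1})-S(p))/\tau$. Then $\|f\|\le C$ and
$-\nabla\cdot(A\nabla p)=f+\nabla\cdot(A\nabla z)$. For $d\le3$, the
De Giorgi--Nash--Moser theorem \cite[Theorems 8.16 and 8.29]{GT} bounds a
H\"older norm of $p$ on $\overline\Omega$ by $C(\|f\|+|\nabla z|)$, with
exponent and constant depending only on $\Omega$ and $m$. (For $d=1$ the
Sobolev embedding suffices.)

Given $\omega>0$, we can therefore cover $\overline\Omega$ by finitely many
balls $B_j$, depending only on $\omega$ and the data, and find constants
$\bar p_j$ with $|p-\bar p_j|\le\omega$ on $B_j\cap\Omega$. We take
$\bar p_j=0$ if $B_j$ meets $\partial\Omega$. Choose
$\eta_j\in C_0^\infty(B_j)$ with $\sum_j\eta_j^2=1$ on $\Omega$. For
$v\in C_0^\infty(\R^d)$ put $v_j:=\eta_jv$. Testing \eqref{weak} with
$(p-\bar p_j)v_j^2\in\V$ gives
\[
 m\|Gv_j\|^2\le|\nabla z|\,\|Gv_j\|\,\|v_j\|
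 +2\omega\|Gv_j\|\,\|\nabla v_j\|+\omega\int_\Omega|f|v_j^2 .
\]
We apply Young's inequality, sum over $j$, and use
$\int_\Omega|f|v^2\le\|f\|\,\|v\|_{L^4(\Omega)}^2\le C\|v\|_{H^1(\Omega)}^2$.
The result is
\[
 \|Gv\|^2\le C(\omega+\omega^2)\|\nabla v\|^2+C_\omega\|v\|^2 .
\]
By density this holds for $v\in H^1(\R^d)$. Each $\Omega_l$ has an extension
operator that is bounded both in $L^2$ and in $H^1$ \cite[Chapter VI]{Stein}.
Applying the estimate to the extensions of the two components of a pair, and
taking $\omega$ small, we obtain \eqref{fb}.
\end{proof}

Fix a solution $p^n$. Regarded as a functional of $\varphi\in\W$, the
left-hand side of \eqref{weak} depends only on the traces of $\varphi$. We may
thus write it as $-\tau\langle\lambda Rp^n+g,\varphi\rangle_\Gamma$, which
defines $g\in X'\times X'$. In other words, $g_l=F_l^n\cdot n_l-\lambda Rp^n$.
Taking $\varphi\in\V$ shows that $g_1+g_2=-2\lambda Rp^n$. Hence $(p^n,g)$ is
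a stationary point of Problem~\ref{P2}. Conversely, at a stationary point the
two update formulas give $Rp_1=Rp_2$, and \eqref{scheme} with $\varphi\in\V$
reduces to \eqref{weak}. This equivalence is taken from \cite{LDD}.

Define
\[
 e^i:=p^{n,i}-p^n,\qquad\gamma^i:=g^i-g,\qquad\theta_i:=L^{(i)}/\tau .
\]
Subtracting the stationary equations, we find for $i\ge1$ and $\varphi\in\W$
\begin{gather}
 \theta_i\langle\mu(e^i-e^{i-1}),\varphi\rangle
 +\langle A^i\nabla e^i+e^{i-1}B^i,\nabla\varphi\rangle
 +\langle c^ie^{i-1},\varphi\rangle
 +\langle\lambda Re^i+\gamma^i,\varphi\rangle_\Gamma=0,\label{err}\\
 \gamma_l^i=-2\lambda Re_{3-l}^{i-1}-\gamma_{3-l}^{i-1}.\label{upd}
\end{gather}
The coefficients are
\[
 A^i=a(p^{n,i-1}),\quad
 B^i=\frac{a(p^{n,i-1})-a(p^n)}{e^{i-1}}\nabla(p^n+z),\quad
 c^i=\frac{S(p^{n,i-1})-S(p^n)}{\tau e^{i-1}},
\]
with the quotients set to zero where $e^{i-1}=0$. They satisfy
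\begin{equation}\label{coef}
 m\le A^i\le1,\qquad|B^i|\le b,\qquad0\le c^i\le L_S/\tau_0 .
\end{equation}
We call $(e^i,\gamma^i)_{i\ge0}$ an \emph{error sequence} if
\eqref{err}--\eqref{coef} hold for some measurable coefficients and some $b$
satisfying \eqref{fb}. This class is invariant under scalar multiplication and
under dropping initial terms.

Equation \eqref{err} is a time discretisation, with step $1/\theta_i$, of a
convection--diffusion equation. That equation is contractive in $L^1$, but in
general not in $L^2$. The Robin update, on the other hand, is controlled by an
energy identity in a Hilbert norm. The proof has to combine the two.

\subsection{Convergence of the scheme}

For $\kappa\ge8$ we consider the condition
\begin{equation}\tag{P$_\kappa$}\label{Pk}
 \theta_1\ge\kappa,\qquad 0\le\theta_{i+1}-\theta_i\le1/\kappa\quad(i\ge1).
\end{equation}
For a constant parameter it just says $L\ge\kappa\tau$.

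\begin{theorem}[convergence of the LDD scheme]\label{main}
Let Assumptions~\ref{ass} and \eqref{data} hold. Then Problem~\ref{P1} has
exactly one solution. There are $\kappa,C,c_0>0$, depending only on the data,
such that under \eqref{Pk} the following holds for all $p^{n,0}\in\W$ and
$g^0\in X'\times X'$.
\begin{itemize}
\item[(i)] As $N\to\infty$,
\[
 \frac1N\Bigl(\theta_N\|e^N\|^2+\sum_{i=1}^N\|e^i\|_\W^2\Bigr)\to0 .
\]
In particular, $N^{-1}\sum_{i=1}^Np^{n,i}\to p^n$ in $\W$.
\item[(ii)] If $\gamma^0\in H'\times H'$, then
\[
 \sum_{i=1}^\infty\|e^i\|_\W^2\le C\mathcal E,\qquad
 \mathcal E:=\theta_1\|e^0\|^2+\|e^0\|_\W^2+\|\gamma^0\|_{H'}^2 .
\]
Thus $p^{n,i}\to p^n$ in $\W$. For constant $L$, also $g^i\to g$ in
$X'\times X'$.
\item[(iii)] If $H=X$ and $L$ is constant, then for all $i\ge0$
\[
 \|e^i\|_\W^2+\|\gamma^{i+1}\|_{X'}^2
 \le C\exp(-c_0\,i\tau/L)\,\mathcal E .
\]
\end{itemize}
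\end{theorem}

\begin{remark}
Every time step is covered, since one may take $\tau_0=\tau$. If the
saturations take values in $[0,1]$, then $Q=|\Omega|^{1/2}$ is admissible, and
the same $\kappa$ works for all $n$ and all initial data.

The hypothesis in (ii) is automatic if $H=X$ or $d=1$. For $H=L^2(\Gamma)$ it
holds whenever $g_l^0$ and $F_l^n\cdot n_l$ lie in $L^2(\Gamma)$. The gradient
bound of \cite{LDD} implies the latter, because a bounded field with
integrable divergence has a bounded normal trace \cite{Anzellotti}.
\end{remark}

The proof rests on two lemmas about error sequences. Both involve the quantity
\[
 D_i:=\theta_i\|e^i-e^{i-1}\|^2+\|e^i\|_\W^2+\|e^{i-1}\|_\W^2 .
\]
Split $\gamma^0=\tilde\gamma^0+\rho^0$ in any way with
$\tilde\gamma^0\in H'\times H'$. Put $\rho_l^i:=-\rho_{3-l}^{i-1}$ and
$\tilde\gamma^i:=\gamma^i-\rho^i$. Then $\tilde\gamma^i$ satisfies
\eqref{upd} and stays in $H'\times H'$, while $\varrho:=\|\rho^i\|_{X'}$ does
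not depend on $i$. With $\theta_0:=\theta_1$, define
\[
 E_i:=\frac{\theta_i}2\|e^i\|_\mu^2+\frac m2\|e^i\|_\W^2
 +\frac1{4\lambda}\|\tilde\gamma^{i+1}\|_{H'}^2 .
\]

\begin{lemma}\label{energy}
There are constants $C,C_1$ such that every error sequence satisfying
\eqref{Pk} for some $\kappa\ge8$ obeys, for $i\ge1$,
\begin{align}
 \|\gamma^i\|_{X'}^2&\le C\theta_iD_i,\label{gbound}\\
 E_i-E_{i-1}+\tfrac m4D_i&\le C_1\bigl(\|e^{i-1}\|^2+\varrho^2\bigr).
 \label{garding}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{err}, take for $\varphi_l$ a bounded extension of an element of $X$.
By \eqref{fb} and \eqref{coef},
\[
 \|\gamma^i\|_{X'}\le
 C\bigl(\theta_i\|e^i-e^{i-1}\|+\|e^i\|_\W+\|e^{i-1}\|_\W\bigr),
\]
which gives \eqref{gbound}. Next, squaring \eqref{upd} gives Lions' identity
\[
 4\lambda\langle\lambda Re^i+\tilde\gamma^i,e^i\rangle_\Gamma
 =\|\tilde\gamma^{i+1}\|_{H'}^2-\|\tilde\gamma^i\|_{H'}^2 .
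\]
Testing \eqref{err} with $e^i$ therefore yields
\begin{align*}
 &\frac{\theta_i}2\bigl(\|e^i\|_\mu^2-\|e^{i-1}\|_\mu^2
  +\|e^i-e^{i-1}\|_\mu^2\bigr)+m\|e^i\|_\W^2
  +\frac{\|\tilde\gamma^{i+1}\|_{H'}^2-\|\tilde\gamma^i\|_{H'}^2}{4\lambda}\\
 &\qquad\le m\|e^i\|^2
  +\bigl(\|be^{i-1}\|+C\|e^{i-1}\|+C\varrho\bigr)\|e^i\|_\W\\
 &\qquad\le2\|e^i-e^{i-1}\|^2
  +\frac m4\bigl(\|e^i\|_\W^2+\|e^{i-1}\|_\W^2\bigr)
  +C\bigl(\|e^{i-1}\|^2+\varrho^2\bigr).
\end{align*}
The last step uses Young's inequality and \eqref{fb} with a small $\eps$.
Since $2\le\theta_i/4$, $\mu\ge1$ and $\theta_i-\theta_{i-1}\le1$, this
implies \eqref{garding}.
\end{proof}

It remains to absorb the term $\|e^{i-1}\|^2$ in \eqref{garding}. This is
where \cite{LDD} uses the restriction \eqref{old}. We shall absorb it only on
average over many iterations.

Introduce the pseudo-times $s_0:=0$ and $s_i:=s_{i-1}+1/\theta_i$. Under
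\eqref{Pk} they tend to infinity. For $s\in(s_{i-1},s_i]$ set
\[
 u(s):=e^i,\quad u^-(s):=e^{i-1},\quad D(s):=D_i,\quad\theta(s):=\theta_i .
\]
Let $\hat u$ be the piecewise affine function with $\hat u(s_i)=e^i$.

\begin{lemma}\label{window}
For every $\eta>0$ there are $T\ge2$ and $\kappa\ge8$, depending only on
$\eta$ and the data, such that every error sequence satisfying \eqref{Pk}
obeys
\begin{equation}\label{win}
 \int_{t+T}^{t+2T}\|u^-\|^2\,ds\le\eta\int_t^{t+2T}D\,ds
 \qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T\ge2$ and suppose that no $\kappa$ works. We show that $T$ is then
bounded in terms of $\eta$ and the data.

\emph{Step 1: compactness.} For every integer $\nu\ge8$ there is an error
sequence that satisfies (P$_\nu$) and violates \eqref{win}. After translating
the $s$-axis and multiplying by a scalar, we have
\begin{equation}\label{normal}
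 \int_0^{2T}D_\nu\,ds=1,\qquad\int_T^{2T}\|u_\nu^-\|^2\,ds>\eta .
\end{equation}
Regard the coefficients as step functions of $s$. Put
$\sigma_\nu:=A_\nu\nabla u_\nu+u_\nu^-B_\nu$ and $Z:=(0,2T)\times\Omega$.

By \eqref{normal}, the functions $u_\nu,u_\nu^-,\hat u_\nu$ have norm at most
$1$ in $L^2(0,2T;\W)$, and their differences have norm at most $\nu^{-1/2}$
in $L^2(Z)$. By \eqref{fb}, $\sigma_\nu$ is bounded in $L^2(Z)$. On each
subdomain,
\begin{equation}\label{local}
 \mu\,\partial_s\hat u_\nu-\nabla\cdot\sigma_\nu+c_\nu u_\nu^-=0 ,
\end{equation}
so $\partial_s\hat u_\nu$ is bounded in $L^2(0,2T;H^{-1}(\Omega_l))$. By the
Aubin--Lions lemma, along a subsequence the three functions converge to one
limit $w$, strongly in $L^2(Z)$ and weakly in $L^2(0,2T;\W)$. We may also
assume that $\sigma_\nu\rightharpoonup\sigma$ in $L^2(Z)$ and that
$c_\nu\to c\ge0$ weakly-$*$ in $L^\infty(Z)$. Then
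\begin{equation}\label{wnorm}
 \int_0^{2T}\|w\|_\W^2\,ds\le1,\qquad\int_T^{2T}\|w\|^2\,ds\ge\eta .
\end{equation}
Moreover, \eqref{fb} gives
$\|b_\nu(u_\nu-u_\nu^-)\|_{L^2(Z)}^2\le2\eps+K(\eps)/\nu$ for every $\eps>0$.
Hence
\begin{equation}\label{lag}
 b_\nu(u_\nu-u_\nu^-)\to0\quad\text{in }L^2(Z).
\end{equation}

\emph{Step 2: the transmission conditions hold in the limit.} We drop the
index $\nu$ and put $\Delta_l^i:=\gamma_l^{i+1}-\gamma_l^i$. By \eqref{upd},
\begin{equation}\label{defects}
 2\lambda R(e_1^i-e_2^i)=\Delta_1^i-\Delta_2^i,\qquad
 \sum_{l=1}^2(\lambda Re_l^i+\gamma_l^i)=-\tfrac12(\Delta_1^i+\Delta_2^i).
\end{equation}
Let $\zeta\in C_0^\infty(0,2T)$ and
$\zeta_i:=\int_{s_{i-1}}^{s_i}\zeta\,ds$. Since
$0\le\theta_i-\theta_{i-1}\le1$, we have
$|\zeta_i-\zeta_{i-1}|\le C_\zeta\theta_i^{-2}$. For large $\nu$, only steps
contained in $(0,2T)$ contribute to the following sums. Summation by parts and
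\eqref{gbound} give
\[
 \Bigl\|\sum_i\zeta_i\Delta_l^i\Bigr\|_{X'}
 =\Bigl\|\sum_i(\zeta_{i-1}-\zeta_i)\gamma_l^i\Bigr\|_{X'}
 \le C_\zeta\sum_i\theta_i^{-3/2}D_i^{1/2}
 \le\frac{C_\zeta}{\sqrt\nu}\int_0^{2T}D^{1/2}\,ds\to0 .
\]
The first identity in \eqref{defects} now shows that $w_1$ and $w_2$ have the
same trace. Thus $w\in L^2(0,2T;H_0^1(\Omega))$. The second identity shows
that the interface term in \eqref{err} vanishes in the limit for test
functions $\zeta\varphi$ with $\varphi\in\V$. Therefore
\begin{equation}\label{limit}
 \partial_s(\mu w)-\nabla\cdot\sigma+cw=0
 \quad\text{in }L^2(0,2T;H^{-1}(\Omega)).
\end{equation}
In particular $w\in C([0,2T];L^2(\Omega))$, and the usual chain rule in $s$
applies.

\emph{Step 3: a logarithmic estimate.} For $\delta>0$ let
\[
 \Psi(r):=\log(1+|r|/\delta),\qquad\Phi(r):=|r|-\delta\Psi(r),\qquad
 \phi(r):=\Phi'(r)=\frac r{\delta+|r|} .
\]
We claim that for $0\le t_0<t_1\le2T$
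\begin{equation}\label{log}
 \int_\Omega\mu\Phi(w(t_1))
 +\frac{m\delta}2\int_{t_0}^{t_1}\|\nabla\Psi(w)\|^2\,ds
 \le\int_\Omega\mu\Phi(w(t_0))+C_2\delta(t_1-t_0),
\end{equation}
where $C_2:=K(1)|\Omega|/m$.

Let $\chi\in C_0^\infty((t_0,t_1)\times(\Omega_1\cup\Omega_2))$ with
$0\le\chi\le1$, and test \eqref{local} with $\chi\phi(u_\nu)$. The difference
$u_\nu-\hat u_\nu$ is a nonnegative multiple of $\partial_s\hat u_\nu$, and
$\phi$ is increasing. Hence
$\phi(u_\nu)\partial_s\hat u_\nu\ge\partial_s\Phi(\hat u_\nu)$, and
\[
 \int_Z\chi\phi'(u_\nu)\sigma_\nu\cdot\nabla u_\nu
 \le\int_Z\bigl[\mu\Phi(\hat u_\nu)\partial_s\chi
 -\phi(u_\nu)\sigma_\nu\cdot\nabla\chi
 -c_\nu u_\nu^-\phi(u_\nu)\chi\bigr].
\]
By Step 1, the right-hand side converges to the same expression in
$w,\sigma,c$. By \eqref{limit}, tested with $\chi\phi(w)$, this limit equals
$\int_Z\chi\phi'(w)\sigma\cdot\nabla w$.

For the left-hand side, note that $\phi'(r)=\delta/(\delta+|r|)^2$, so that
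$\phi'(r)r^2\le\delta$ and $\phi'\le1/\delta$. By \eqref{coef},
\begin{align*}
 \phi'(u_\nu)\sigma_\nu\cdot\nabla u_\nu
 &\ge\phi'(u_\nu)\Bigl(\frac m2|\nabla u_\nu|^2
   -\frac1{2m}b_\nu^2|u_\nu^-|^2\Bigr)\\
 &\ge\frac{m\delta}2|\nabla\Psi(u_\nu)|^2-\frac\delta m b_\nu^2
   -\frac1{m\delta}b_\nu^2|u_\nu-u_\nu^-|^2 .
\end{align*}
Taking $v=1$ in \eqref{fb} gives $\|b_\nu\|^2\le K(1)|\Omega|$. Using
\eqref{lag} and weak lower semicontinuity, we conclude that
\[
 \frac{m\delta}2\int_Z\chi|\nabla\Psi(w)|^2-C_2\delta(t_1-t_0)
 \le\int_Z\chi\phi'(w)\sigma\cdot\nabla w .
\]
Both integrands are integrable without the factor $\chi$, so we may let
$\chi\to1$ almost everywhere in $(t_0,t_1)\times\Omega$. Finally, test
\eqref{limit} on $(t_0,t_1)$ with $\phi(w)$, which is admissible by Step 2.
Since $cw\phi(w)\ge0$, we obtain \eqref{log}.

\emph{Step 4: decay.} In this step no constant depends on $T$. Letting
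$\delta\to0$ in \eqref{log} shows that $s\mapsto\int_\Omega\mu|w(s)|$ is
nonincreasing. By \eqref{wnorm} there is a $t_0\in(0,T/2)$ with
$\|w(t_0)\|^2\le2/T$. Apply \eqref{log} with this $t_0$, with $t_1=T$ and with
$\delta=T^{-3/2}$. Together with Poincar\'e's inequality in $H^1_0(\Omega)$,
this gives
\[
 \int_{T/2}^T\|\Psi(w)\|^2\,ds\le CT .
\]
Where $|w|>1/T$ we have $\Psi(w)>\log(1+\sqrt T)$. Hence
$|w|\le1/T+|w|\Psi(w)/\log(1+\sqrt T)$ everywhere. The Cauchy--Schwarz
inequality and \eqref{wnorm} yield
\[
 \int_{T/2}^T\|w\|_{L^1}\,ds\le\frac{C\sqrt T}{\log T}.
\]
By the monotonicity in $s$, it follows that
$\|w(s)\|_{L^1}\le C/(\sqrt T\log T)$ for $s\in[T,2T]$. Ehrling's inequality
$\|w\|^2\le\frac\eta2\|w\|_\W^2+C_\eta\|w\|_{L^1}^2$ and \eqref{wnorm} now
give
\[
 \eta\le\int_T^{2T}\|w\|^2\,ds\le\frac\eta2+\frac{C\,C_\eta}{(\log T)^2}.
\]
This is impossible for large $T$.
\end{proof}

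\begin{proof}[Proof of Theorem~\ref{main}]
Choose $T$ and $\kappa$ from Lemma~\ref{window} with $\eta:=m/(32C_1)$, and
enlarge $\kappa$ so that $\kappa\ge(2T+1)/\log2$. By \eqref{Pk},
$\log(\theta_{i+1}/\theta_i)\le(s_i-s_{i-1})/\kappa$. Hence $\theta(s)$ varies
by at most a factor $2$ on any interval of length $2T$, and \eqref{win} gives
\[
 \int_{t+T}^{t+2T}\theta\|u^-\|^2\,ds\le2\eta\int_t^{t+2T}\theta D\,ds .
\]
Fix $N$ and sum this over those $t=s_N-2T,\,s_N-3T,\dots$ that are
nonnegative. Up to finitely many points, the intervals on the left cover
$(2T,s_N)$. Each point lies in at most two of the intervals on the right.
Therefore
\begin{equation}\label{absorb}
 \sum_{i=1}^N\|e^{i-1}\|^2=\int_0^{s_N}\theta\|u^-\|^2\,ds
 \le\int_0^{\min\{2T,s_N\}}\theta\|u^-\|^2\,ds+4\eta\sum_{i=1}^ND_i .
\end{equation}
To bound the remaining integral, note that
$\theta_i\|e^{i-1}\|^2\le4E_{i-1}$. Thus \eqref{garding} implies
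$E_i\le(1+4C_1/\theta_i)E_{i-1}+C_1\varrho^2$, and so
\[
 E_j\le\exp(4C_1s_j)\,(E_0+C_1j\varrho^2).
\]
The last integral in \eqref{absorb} is therefore at most
$C(E_0+N\varrho^2)$. Now sum \eqref{garding} over $i\le N$ and insert
\eqref{absorb}. Since $4\eta C_1=m/8$, we arrive at
\begin{equation}\label{key}
 E_N+\frac m8\sum_{i=1}^ND_i\le C\bigl(E_0+N\varrho^2\bigr)
 \qquad\text{for all }N\ge1 .
\end{equation}

(i) Divide \eqref{key} by $N$. The upper limit of the quantity in (i) is at
most $C\varrho^2$. Since $H'$ is dense in $X'$, the splitting of $\gamma^0$
can be chosen with $\varrho$ arbitrarily small. This proves (i). Any other
solution of Problem~\ref{P1} is a stationary point of the scheme, so by (i) it
equals $p^n$.

(ii) Take $\rho^0=0$. Then $E_0\le C\mathcal E$, and \eqref{key} gives
$\sum_iD_i\le C\mathcal E$. For constant $L$, \eqref{gbound} shows that
$\gamma^i\to0$.

(iii) Again take $\rho^0=0$, and write $\theta=L/\tau$. As $H'=X'$,
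\eqref{gbound} gives $E_{i-1}\le C\theta D_i$. Estimate \eqref{key} may be
restarted at any index. Thus $E_{j+N}\le CE_k$ for $k\le j+N$, and
\[
 NE_{j+N}\le C\sum_{k=j}^{j+N-1}E_k
 \le C\theta\sum_{k=j+1}^{j+N}D_k\le C\theta E_j .
\]
So $E$ is halved every $\lceil2C\theta\rceil$ iterations and grows by at most
a fixed factor in between. This proves (iii).
\end{proof}

The constant $\kappa$ comes from a compactness argument and is not explicit.
It need not be known in order to run the scheme.

\begin{corollary}[no condition on the parameters]\label{free}
Let Assumptions~\ref{ass} hold, let $\tau,\lambda>0$ be arbitrary, and take
$L^{(i)}=\sqrt i$. For all starting values, the arithmetic means of the
$p^{n,i}$ converge to $p^n$ in $\W$. If $\gamma^0\in H'\times H'$, which is
always so for the nonlocal Robin term, then $p^{n,i}\to p^n$ in $\W$.
\end{corollary}

\begin{proof}
Take $\tau_0=\tau$. The numbers $\theta_i=\sqrt i/\tau$ satisfy \eqref{Pk}
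from some index on, and \eqref{upd} preserves $H'\times H'$. Apply
Theorem~\ref{main} from that index.
\end{proof}

\begin{remark}
For $\theta_i=\kappa+i/\kappa$, part (i) of Theorem~\ref{main} shows that the
whole sequence $p^{n,i}$ converges in $L^2(\Omega)$. This holds for the local
Robin term too, with no hypothesis on the flux.
\end{remark}

\begin{remark}[the $L$-scheme on the whole domain]
If $\W$ is replaced by $\V$ and the interface terms are deleted, the proof
remains valid, and Step 2 of Lemma~\ref{window} is not needed. The
semi-discrete $L$-scheme for the fully implicit Richards equation thus
converges geometrically in $H^1$ whenever $L\ge\kappa\tau$.
\end{remark}

\section{An example with known exact solution}\label{sec:example}

We now show that $L$ cannot be chosen independently of $\tau$. Let
\[
 \Omega_1=(-1,0),\quad\Omega_2=(0,1),\quad z(x)=x,\quad S_l(p)=p,\quad
 \mu_l=1,\quad p^{n-1}=0,
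\]
and let $k_1=k_2=k$. Here $X=H=\R$ and $R$ is the identity, so the two Robin
terms agree. For every $\tau$ the solution is $p^n=0$. The gradient bound of
\cite{LDD} holds with $M=1$, and its condition on $L$ reads $L>1/2$.

\begin{theorem}[the order $L\sim\tau$ is optimal]\label{diverge}
For every $\lambda>0$ there are a smooth, strictly increasing, Lipschitz
function $k:\R\to[\frac12,1]$ and a number $\theta_*>0$ with the following
property. Let $\frac12\le L\le\theta_*\tau$ and $g^0=g$. Then, for all
$p^{n,0}$ in a neighbourhood of $p^n$ in $\W$ except for a meagre set, the
sequence $p^{n,i}$ has no limit in $\W$.
\end{theorem}

\begin{proof}
Take $k(s):=1-\eps+\eps\tanh(\beta s/\eps)$, where $\eps\in(0,\frac14)$ and
$\beta>0$ are to be chosen. Put $k_0:=k(0)=1-\eps$, $\theta:=L/\tau\le1$ and
$\tilde\theta:=\theta-1/\tau$. Since $L\ge\frac12$, we have
$|\tilde\theta|\le\theta$.

One iteration maps $(e^{i-1},\gamma^i)$ to $(e^i,\gamma^{i+1})$. This defines
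a map $\T(u,\gamma)=(v,\gamma^+)$ on $Y:=\W\times\R^2$, where
$\gamma_l^+=-2\lambda v_{3-l}(0)-\gamma_{3-l}$ and, for all $\varphi\in\W$,
\begin{equation}\label{map}
 \theta\langle v,\varphi\rangle+\langle k(u)v'+k(u)-k_0,\varphi'\rangle
 +\langle\lambda v+\gamma,\varphi\rangle_\Gamma
 =\tilde\theta\langle u,\varphi\rangle .
\end{equation}
As $\W\subset L^\infty(\Omega)$, the map $\T$ is of class $C^1$, and
$\T(0)=0$.

\emph{Step 1: an invariant set.} Let $U$ be the open subset of $Y$ where
$\|u\|_{L^\infty}<1$ and $|\gamma_1|,|\gamma_2|<\frac12$. In this step the
constants depend only on $\lambda$. For $(u,\gamma)\in U$, testing \eqref{map}
with $v$ gives $\|v\|_\W\le C$. The function $q:=k(u)v'+k(u)-k_0$ satisfies
\[
 q'=\theta v-\tilde\theta u=O(\theta)\ \text{ in }\Omega_l,\qquad
 n_lq_l(0)+\lambda v_l(0)+\gamma_l=0,
\]
where $n_1=1$ and $n_2=-1$. Hence $q$ is bounded, and
$v'=q_l(0)+O(\eps+\theta)$ uniformly on $\Omega_l$. Integrating from
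$v(\pm1)=0$ gives $v_l(0)=n_lq_l(0)+O(\eps+\theta)$. It follows that
\[
 v_l'=-\frac{n_l\gamma_l}{1+\lambda}+O(\eps+\theta),\qquad
 \gamma_{3-l}^+=\frac{\lambda-1}{\lambda+1}\gamma_l+O(\eps+\theta).
\]
We fix $\eps$ and $\theta_*$ so small that for $\theta\le\theta_*$ and all
$\beta$ we have $\T(U)\subset U$ and $v'+1\ge\frac14$ on $U$.

\emph{Step 2: the derivative has dense range.} At a point of $U$, the
derivative $D\T(\dot u,\dot\gamma)=(\dot v,\dot\gamma^+)$ is determined by
\begin{equation}\label{der}
 \theta\langle\dot v,\varphi\rangle+\langle k(u)\dot v',\varphi'\rangle
 +\langle\lambda\dot v+\dot\gamma,\varphi\rangle_\Gamma
 =\tilde\theta\langle\dot u,\varphi\rangle
 -\langle k'(u)(v'+1)\dot u,\varphi'\rangle .
\end{equation}
Suppose that for some $\varphi\in\W$ the right-hand side vanishes for all
$\dot u\in\W$. Then $k'(u)(v'+1)\varphi'=\tilde\theta\varphi$. The coefficient
of $\varphi'$ is bounded away from zero and $\varphi(\pm1)=0$, so $\varphi=0$.
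The right-hand sides are therefore dense in $\W'$. For each $\dot\gamma$, the
attainable $\dot v$ are then dense in $\W$. Since
$(\dot v,\dot\gamma)\mapsto(\dot v,\dot\gamma^+)$ is an isomorphism, $D\T$ has
dense range. By the chain rule, so has $D(\T^j)$ at every point of $U$.

\emph{Step 3: unstable eigenvalues.} The operator $J:=D\T(0)$ is compact,
because \eqref{der} depends continuously on $\dot u\in L^2(\Omega)$. It is
norm continuous in $(\theta,\tilde\theta)$. For $\theta=\tilde\theta=0$ it has
the form $J_0+\beta J_1$, with $J_0,J_1$ independent of $\beta$. Here
$J_1(\dot u,\dot\gamma)=(\dot v,-2\lambda\dot v_2(0),-2\lambda\dot v_1(0))$,
where
\[
 k_0\langle\dot v',\varphi'\rangle+\lambda\langle\dot v,\varphi\rangle_\Gamma
 =-\langle\dot u,\varphi'\rangle\qquad\text{for all }\varphi\in\W .
\]
Let $\zeta\ne0$ be a complex zero of $k_0\zeta+\lambda(1-\exp(-\zeta))$. By
Hadamard's factorisation theorem there are infinitely many. For
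$\dot u_1(x)=1-\exp(-\zeta(x+1))$ and $\dot u_2=0$, substitution gives
$\dot v=\dot u/(k_0\zeta)$. Hence $J_1$ has infinitely many nonzero
eigenvalues.

Isolated eigenvalues of finite multiplicity persist under perturbations of
small norm \cite[Chapter IV, \S3]{Kato}. Applying this to $J_1+J_0/\beta$, we
can fix $\beta$ so large that $J_0+\beta J_1$ has three distinct eigenvalues
of modulus greater than $2$. After decreasing $\theta_*$, the same holds for
$J$ whenever $\theta\le\theta_*$.

\emph{Step 4: divergence.} Choose $r\in(1,2)$ such that $J$ has no eigenvalue
of modulus $r$. Let $Y=Y_+\oplus Y_-$ be the corresponding spectral splitting,
so that $3\le\dim Y_+<\infty$. There are an $\alpha>0$ and an equivalent norm
$|y|=\max\{|y_+|,|y_-|\}$ with
\[
 |Jy_+|\ge(r+2\alpha)|y_+|,\qquad|Jy_-|\le r|y_-| .
\]
Let $\mathcal B$ be a closed ball about $0$ on which $D\T-J$ has norm at most
$\alpha$, and let $\mathcal C$ be the open cone $\{|y_+|>|y_-|\}$. If
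$y,\tilde y\in\mathcal B$ and $y-\tilde y\in\mathcal C$, then
\[
 \T y-\T\tilde y\in\mathcal C,\qquad
 |\T y-\T\tilde y|\ge(r+\alpha)|y-\tilde y| .
\]
Hence two orbits that remain in $\mathcal B$ cannot differ by an element of
$\mathcal C$.

Since $g^0=g$, the initial state is
$\iota e^0:=(e^0,-2\lambda e_2^0(0),-2\lambda e_1^0(0))$. The range of $\iota$
has codimension $2$ in $Y$. Let $\mathcal O:=\iota^{-1}(U)$ and
\[
 \mathcal O_j:=\{e^0\in\mathcal O:\ \T^i\iota e^0\in\mathcal B
 \text{ for all }i\ge j\}.
\]
These sets are relatively closed in $\mathcal O$. Suppose that $e^0$ is an
interior point of $\mathcal O_j$. By Step 2, the closure of the range of
$D(\T^j\circ\iota)(e^0)$ has codimension at most $2$. It therefore contains a
nonzero element of $Y_+$, so the range itself meets $\mathcal C$. Thus, for
some $\dot u$ and all small $t>0$,
\[
 \T^j\iota(e^0+t\dot u)-\T^j\iota e^0\in\mathcal C .
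\]
Both orbits remain in $\mathcal B$, which is a contradiction. So
$\bigcup_j\mathcal O_j$ is meagre.

Finally, if $e^i$ converges in $\W$, then $\gamma^i$ converges by
\eqref{map}. The limit is a stationary point of the scheme, hence $0$ by
uniqueness, and so $e^0\in\bigcup_j\mathcal O_j$.
\end{proof}

By Baire's theorem, the starting pressures for which the scheme fails are
dense in $\mathcal O$. In particular, they come arbitrarily close to the
solution.

\section{Conclusion}

We analysed the LDD scheme for the fully implicit Richards equation in two
soils, assuming only Lipschitz coefficients, a nondecreasing saturation and a
permeability bounded away from zero. The results are as follows.
\begin{itemize}
\item Neither the time step restriction \eqref{old} nor a bound on the
pressure gradient is needed once $L\ge\kappa\tau$. With the nonlocal Robin
term the convergence is geometric, without any further hypothesis.
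\item The linear growth of $L$ with $\tau$ is necessary, even for a smooth
one-dimensional problem.
\item With $L^{(i)}=\sqrt i$, no condition on $\tau$ or $\lambda$ and no
knowledge of $\kappa$ is required.
\end{itemize}
Some questions remain open. For the local Robin term and an initial interface
error outside $L^2(\Gamma)$, we have proved $H^1$ convergence only in the
mean, not for the whole sequence. We have no explicit value for $\kappa$, and
it may grow as $\tau_0\to0$; for small steps and bounded gradients,
\eqref{old} remains the explicit criterion. Finally, as in \cite{LDD}, the
analysis is continuous in space.

\end{document}
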